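\documentclass[11pt]{amsart}
\usepackage[hmargin=32mm, vmargin=27mm, includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\sepa}{\begin{center}\rule{.4\hsize}{.6pt}\end{center}\medskip}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\bd}{\partial}
\newcommand{\cat}{{\upshape CAT(0)}\xspace}

\begin{document}
\title[Borel density in non-positive curvature]{Borel density in non-positive curvature:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the geometric Borel density theorem of Caprace and Monod, using only textbook facts on
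\cat spaces. The theorem is thereby extended from proper spaces to all complete \cat spaces. Minimality is
moreover shown to pass to subgroups of finite covolume without any hypothesis on Euclidean factors or on fixed
points at infinity.
\end{abstract}
\maketitle

\section{Introduction}

A lattice retains many features of its ambient group. The classical instance is A.~Borel's theorem~\cite{Borel}
that lattices in semi-simple groups without compact factors are Zariski-dense. For a group of isometries of a \cat
space, the role of Zariski-density is played by two conditions: the group should fix no point at infinity, and its
action should be \textbf{minimal}, \emph{i.e.} the only non-empty invariant closed convex subset should be the
whole space.

P.-E.~Caprace and N.~Monod founded their study of \cat lattices on the fact that these conditions are inherited by
lattices, provided the space is proper and has no Euclidean factor~\cite[Theorems~1.1 and~2.4]{CM-discrete}. Their
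result contains Borel's~\cite[Proposition~2.8]{CM-discrete}. The purpose of this note is to prove it directly from
the \cat inequality.

\sepa

\noindent\textbf{Geometric density.}
For proper spaces, the following is exactly Theorem~2.4 in~\cite{CM-discrete}. Our proof needs neither local
compactness of the space nor any bound on its dimension.

\begin{thm}\label{thm:density}
Consider a continuous isometric action of a locally compact group $G$ on a complete \cat space $X$ which has no
Euclidean factor. Let $\Gamma<G$ be a closed subgroup of finite invariant covolume.

If the $G$-action is minimal and fixes no point of $\bd X$, then the $\Gamma$-action is minimal and fixes no point
of $\bd X$.
\end{thm}

By averaging over $G/\Gamma$, one finds that every convex $1$-Lipschitz function which $\Gamma$ preserves up to
additive constants is affine. We conclude with two observations.

\begin{itemize}
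\item[---] If $Y\neq X$ is a non-empty closed convex set, then $\max\{d(\cdot, Y),\varepsilon\}$ is \emph{not}
affine for small $\varepsilon>0$. Hence $\Gamma$ acts minimally.

\item[---] If the Busemann function of $\xi\in\bd X$ is affine, then moving all points one unit towards $\xi$
embeds $X$ isometrically in itself. When $\Gamma$ fixes $\xi$, minimality forces this embedding to be onto, and
$X$ splits off a line.
\end{itemize}

\sepa

\noindent\textbf{Euclidean factors and fixed points.}
With one additional remark, the same argument shows that minimality is inherited unconditionally, and it locates
the $\Gamma$-fixed points when there is a Euclidean factor.

\begin{thm}\label{thm:refined}
Consider a continuous minimal isometric action of a locally compact group $G$ on any complete \cat space $X$. Let
$\Gamma<G$ be a closed subgroup of finite invariant covolume. Then:
\begin{enumerate}
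\item $\Gamma$ acts minimally on $X$.\label{pt:minimal}

\item If $G$ fixes no point of $\bd X$, then for each $\Gamma$-fixed point $\xi\in\bd X$ there is a splitting
$X\cong \RR\times X'$ in which $\xi$ is an endpoint of the factor $\RR$.\label{pt:fixed}
\end{enumerate}
\end{thm}

The case of~\eqref{pt:minimal} where $\Gamma$ is a finitely generated lattice in the full isometry group of a
proper cocompact space is part of~\cite[Theorem~3.14]{CM-discrete}.

\sepa

\noindent\textbf{Earlier proofs.}
The original proof first excludes fixed points at infinity, using the work of Adams--Ballmann~\cite{AB} on convex
functions, on flat points and on the circumcentre of the set of flat points. It then takes a minimal
$\Gamma$-invariant convex subset $Y$, provided by~\cite{CM-structure}, and averages the distance to $Y$. Finally,
it obtains from~\cite{Monod} a product decomposition of $X$ with $Y$ as a factor, and shows that the other factor
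is a point.

The shortest route that we know of in the literature is due to
Duchesne--Glasner--Lazarovich--L\'ecureux~\cite[\S\,2.2]{DGLL}, who handle distance functions and Busemann
functions by a single averaging statement. They assume that $X$ has finite telescopic dimension, or is proper with
finite-dimensional Tits boundary, and they quote two substantial results. One attaches a canonical point at
infinity to a nested family of convex sets with empty intersection~\cite{CL, CM-structure}; the other produces a
Euclidean factor from an affine function~\cite{CL, LS}.

None of these results is used below. The two observations above replace the theory of flat points and of affine
functions, as well as the existence and the splitting of minimal subsets. The canonical point at infinity comes
from one midpoint estimate.

Several ideas are borrowed. The averaging in Proposition~\ref{prop:average} is that of~\cite{AB, CM-discrete}, in
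the unified form of~\cite{DGLL}; the latter article also treats minimality before fixed points for invariant
random subgroups. Lemma~\ref{lem:constant} adapts the midpoint argument showing that a convex function has at most
one direction of steepest linear descent; see Kapovich--Leeb--Millson~\cite[\S\,3.1]{KLM} and
Kleiner--Leeb~\cite[\S\,2]{KL}. In complete spaces, Caprace--Lytchak~\cite[\S\,4.1]{CL} obtain such a point at
infinity from gradient flows and the Karlsson--Margulis theorem~\cite{KM}. Lemma~\ref{lem:shift} is a small part of
what is known on affine Busemann functions from~\cite{AB, LS}. Lastly, Cavallucci--Lytchak--Stadler also split off
a line by showing that an isometric shift is onto~\cite[proof of Lemma~7]{CLS}; they work in a proper cocompact
space and obtain surjectivity by other means.

\section{Notation and preliminaries}\label{sec:notation}

Throughout, $X$ is a complete \cat space with a base-point $x_0$, and $|x|=d(x_0,x)$. To say that $X$ has
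\textbf{no Euclidean factor} means that it is not isometric to any product $\RR\times X'$. A function $f:X\to\RR$
is \textbf{convex}, respectively \textbf{affine}, if its restriction to each geodesic segment is so. It is
\textbf{quasi-invariant} under a group of isometries if $f\circ g-f$ is constant for each $g$ in that group.

A closed subgroup $\Gamma<G$ has \textbf{finite invariant covolume} if $G/\Gamma$ carries a $G$-invariant Radon
probability measure $\mu$. The support of $\mu$ is non-empty and invariant, hence is all of $G/\Gamma$.

\smallskip

The following list contains all the geometry that we shall quote.

\smallskip
(a) If $z_s\in[x,z]$ is the point at distance $s\,d(x,z)$ from $x$, where $0\leq s\leq 1$, then
\begin{equation}\label{eq:cat}
d(w,z_s)^2\ \leq\ (1-s)\,d(w,x)^2+s\,d(w,z)^2-s(1-s)\,d(x,z)^2\qquad\forall\,w\in X.
\end{equation}
This is the \cat inequality. The distance between two linearly parametrised geodesics is a convex function of the
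parameter, and the distance to a non-empty closed convex set is a convex $1$-Lipschitz function on
$X$~\cite[II.2.2, II.2.5]{BH}.

\smallskip
(b) Each $x\in X$ is joined to each $\xi\in\bd X$ by a unique geodesic ray $c_{x,\xi}$. A sequence $(y_n)$ in $X$
converges to $\xi$ if and only if $|y_n|\to\infty$ and the unit speed geodesics from $x_0$ to $y_n$ converge
pointwise to $c_{x_0,\xi}$. Isometries extend to homeomorphisms of $X\sqcup\bd X$. See~\cite[II.8.2--II.8.9]{BH}.

\smallskip
(c) The \textbf{Busemann function} $b(y)=\lim_{t\to\infty}\big(d(y,c_{x,\xi}(t))-t\big)$ of $\xi$ is convex and
$1$-Lipschitz, and is independent of $x$ up to an additive constant~\cite[II.8.17--II.8.22]{BH}. Therefore it is
quasi-invariant under the stabiliser of $\xi$, and it decreases at unit speed along every ray pointing to $\xi$.

\smallskip
(d) If a bijective isometry $T$ of $X$ satisfies $d(Tx,x)=1$ for all $x$, then there is a splitting
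$X\cong\RR\times X'$ in which $T(t,x')=(t+1,x')$. This is the product decomposition of the union of the axes of
$T$~\cite[II.6.8]{BH}.

\section{Geometric density}\label{sec:density}

\subsection{Quasi-invariant convex functions}
We start with a statement on the ambient group.

\begin{lem}\label{lem:constant}
Let $G$ be a group acting minimally by isometries on $X$ and fixing no point of $\bd X$. Then every convex
$1$-Lipschitz $G$-quasi-invariant function $F$ is constant.
\end{lem}

\begin{proof}
If $F$ is invariant, then each non-empty sublevel set is $X$ by minimality, and $F$ is constant. Suppose for a
contradiction that $F\circ g=F-\kappa$ for some $g\in G$ and $\kappa>0$, and normalise $F(x_0)=0$. Then
$-F(g^nx_0)=n\kappa\leq|g^nx_0|\leq n|gx_0|$, so that
$$\alpha\ :=\ \limsup_{|x|\to\infty}\frac{-F(x)}{|x|}\ \in\ (0,1].$$
Call a sequence $(y_n)$ \emph{steep} if $|y_n|\to\infty$ and $-F(y_n)/|y_n|\to\alpha$. Steep sequences exist, and
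each element of $G$ permutes them because it alters $F(x)$ and $|x|$ by bounded amounts. We shall reach a
contradiction by showing that they all converge to one and the same point of $\bd X$.

Given steep sequences $(y_n)$ and $(y'_n)$, let $c_n$ and $c'_n$ be the unit speed geodesics from $x_0$ to $y_n$
and to $y'_n$. Put $r_n=\min\{|y_n|,|y'_n|\}$ and let $m_n$ be the midpoint of $c_n(r_n)$ and $c'_n(r_n)$. By
convexity of $F$,
$$\frac{-F(m_n)}{r_n}\ \geq\ \frac12\left(\frac{-F(y_n)}{|y_n|}+\frac{-F(y'_n)}{|y'_n|}\right)\
\longrightarrow\ \alpha.$$
In particular $|m_n|\geq -F(m_n)\to\infty$, and thus $\limsup_n -F(m_n)/|m_n|\leq\alpha$. Since $\alpha>0$ and
$|m_n|\leq r_n$, these two estimates force $|m_n|/r_n\to1$. For any fixed $t\geq0$ and large $n$, convexity of the
metric and~\eqref{eq:cat} with $w=x_0$, $s=1/2$ now give
$$d\big(c_n(t),c'_n(t)\big)\ \leq\ \frac{t}{r_n}\,d\big(c_n(r_n),c'_n(r_n)\big)\ \leq\
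2t\sqrt{1-|m_n|^2/r_n^2}\ \longrightarrow\ 0.$$
Applied to two arbitrary subsequences of $(y_n)$, this shows that $(c_n(t))_n$ is Cauchy. Hence $c_n$ converges
pointwise to a ray. Applied to $(y_n)$ and $(y'_n)$, it shows that this ray is the same for all steep sequences.
\end{proof}

\begin{prop}\label{prop:average}
Let $G$ be a locally compact group acting continuously and minimally by isometries on $X$ and fixing no point of
$\bd X$. Let $\Gamma<G$ be a closed subgroup of finite invariant covolume.

Then every convex $1$-Lipschitz $\Gamma$-quasi-invariant function $f$ is affine.
\end{prop}

\begin{proof}
Define
\begin{equation}\label{eq:average}
F(x)\ =\ \int_{G/\Gamma}\big(f(g\inv x)-f(g\inv x_0)\big)\,d\mu(g\Gamma).
\end{equation}
The integrand depends only on $g\Gamma$ by quasi-invariance; it is continuous on $G/\Gamma$ and bounded by $|x|$.
The function $F$ is convex and $1$-Lipschitz, and the invariance of $\mu$ gives $F(hx)-F(hx_0)=F(x)$ for all
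$h\in G$. Thus $F$ is constant by Lemma~\ref{lem:constant}.

If $m$ is the midpoint of $x,y\in X$, it follows that
$$\int_{G/\Gamma}\big(f(g\inv x)+f(g\inv y)-2f(g\inv m)\big)\,d\mu(g\Gamma)\ =\ F(x)+F(y)-2F(m)\ =\ 0.$$
This integrand is continuous and non-negative, and $\mu$ has full support. Hence it vanishes at $g=e$, that is,
$f(x)+f(y)=2f(m)$. Being continuous, $f$ is affine.
\end{proof}

\subsection{Shifting towards a point at infinity}
The \textbf{shift} towards $\xi\in\bd X$ is the map $T:X\to X$ defined by $Tx=c_{x,\xi}(1)$. It commutes with
every isometry fixing $\xi$.

\begin{lem}\label{lem:shift}
If the Busemann function $b$ of $\xi$ is affine, then $T$ preserves distances.
\end{lem}

\begin{proof}
The distance between two rays pointing to $\xi$ is convex and bounded, hence non-increasing. Thus
$d(Tx,Ty)\leq d(x,y)$.

For the reverse inequality, let $x,z\in X$, put $\delta=b(z)-b(x)$ and let $z_s\in[x,z]$ be as in~\eqref{eq:cat}.
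Since $b$ is affine and $b(Tx)=b(x)-1$, we have $b(z_s)-b(Tx)=1+s\delta$. As $b$ is $1$-Lipschitz,
$$(1+s\delta)^2\ \leq\ d(Tx,z_s)^2\ \leq\ (1-s)+s\,d(Tx,z)^2-s(1-s)\,d(x,z)^2.$$
Subtracting $1$, dividing by $s$ and letting $s\to0$, we obtain
$$d(Tx,z)^2\ \geq\ d(x,z)^2+2\big(b(z)-b(x)\big)+1.$$
Apply this to the pairs $(x,Ty)$ and $(y,x)$ in turn:
\[
d(Tx,Ty)^2\ \geq\ d(x,Ty)^2+2\big(b(y)-b(x)\big)-1\ \geq\ d(x,y)^2.\qedhere
\]
\end{proof}

\subsection{Subgroups of finite covolume}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
\emph{The $\Gamma$-action is minimal.} Let $Y$ be a non-empty closed convex $\Gamma$-invariant set and suppose
that some $x\in X$ lies outside $Y$. Choose $0<\varepsilon<d(x,Y)$. The function
$$f\ =\ \max\{d(\cdot,Y),\varepsilon\}$$
is convex, $1$-Lipschitz and $\Gamma$-invariant, hence affine by Proposition~\ref{prop:average}. But on a geodesic
from a point of $Y$ to $x$, it equals $\varepsilon$ on an initial segment of length $\varepsilon$, whereas
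$f(x)>\varepsilon$. This is absurd.

\smallskip
\emph{The group $\Gamma$ fixes no point at infinity.} Suppose that it fixes $\xi\in\bd X$. The Busemann function
of $\xi$ is then $\Gamma$-quasi-invariant, hence affine by Proposition~\ref{prop:average}. By
Lemma~\ref{lem:shift}, the shift $T$ towards $\xi$ is an isometric embedding. Its image is closed because $X$ is
complete, convex because geodesics are unique, and $\Gamma$-invariant because $T$ commutes with $\Gamma$. Since
$\Gamma$ acts minimally, $T$ is onto. As $T$ moves every point a distance~$1$, fact~(d) of
Section~\ref{sec:notation} yields $X\cong\RR\times X'$, contrary to the hypothesis.
\end{proof}

\section{Euclidean factors and fixed points at infinity}

For a function which is invariant rather than quasi-invariant, Lemma~\ref{lem:constant} can be bypassed. We use
instead the standard truncation argument from ergodic theory which shows that a bounded coboundary has integral
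zero.

\begin{prop}\label{prop:invariant}
Let $G$, $\Gamma$ and $X$ be as in Theorem~\ref{thm:refined}. Then every convex $1$-Lipschitz $\Gamma$-invariant
function $f\geq0$ is affine.
\end{prop}

\begin{proof}
Define $F$ by~\eqref{eq:average}. In the proof of Proposition~\ref{prop:average}, the absence of $G$-fixed points
at infinity served only to show that $F$ is constant. By minimality, it is therefore enough to show that $F$ is
$G$-invariant, \emph{i.e.} that $F(hx_0)=0$ for all $h\in G$.

Since $f$ is $\Gamma$-invariant, $u(g\Gamma)=f(g\inv x_0)$ is a well-defined continuous function on $G/\Gamma$,
and
$$F(hx_0)\ =\ \int_{G/\Gamma}\big(u(h\inv\omega)-u(\omega)\big)\,d\mu(\omega).$$
If we replace $u$ by the bounded function $u_N=\min\{u,N\}$, then the integral vanishes by invariance of $\mu$.
Moreover,
$$|u_N(h\inv\omega)-u_N(\omega)|\ \leq\ |u(h\inv\omega)-u(\omega)|\ \leq\ d(hx_0,x_0).$$
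Letting $N\to\infty$, dominated convergence gives $F(hx_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
For~\eqref{pt:minimal}, repeat the first half of the proof of Theorem~\ref{thm:density} with
Proposition~\ref{prop:invariant} in place of Proposition~\ref{prop:average}. For~\eqref{pt:fixed}, the second half
of that proof provides a splitting $X\cong\RR\times X'$ in which the shift $T$ towards $\xi$ is the unit
translation along $\RR$. Since $T^nx_0=c_{x_0,\xi}(n)$ converges to $\xi$, the latter is an endpoint of this
factor.
\end{proof}

\begin{remark}
The fixed points described in~\eqref{pt:fixed} do occur: for $n\geq1$, the lattice
$\ZZ^n<\RR^n\rtimes\mathrm{O}(n)$ fixes all of $\bd\RR^n$. The hypothesis on $G$ in~\eqref{pt:fixed} cannot be
dropped, as one sees by taking for both $G$ and $\Gamma$ the stabiliser of a point at infinity of the hyperbolic
plane.
\end{remark}

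\section{A question}

The main result of~\cite{DGLL} is a density theorem for invariant random subgroups, under the dimension hypotheses
recalled in the Introduction. Our argument does not cover that situation, since an invariant convex set would
first have to be chosen equivariantly for almost every subgroup.

\begin{question}
Does Theorem~1.3 of~\cite{DGLL} hold for every irreducible proper \cat space other than $\RR$, with no assumption
on the dimension of its Tits boundary?
\end{question}

\end{document}
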